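\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eo}{\varepsilon_0}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[The additive constant under moment conditions]{The additive constant in the Moser-Trudinger-Onofri inequality under higher order moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the moments of $e^{2u}$ on $\mathbb S^2$ vanish up to order $m$, the optimal coefficient in the Moser-Trudinger-Onofri inequality is $\frac1{4\pi N_m}$, where $N_m$ is the least number of nodes of a positive cubature formula of degree $m$. We prove that the best additive constant, which is zero for $m=0,1$ and for every $m$ on the circle, is at least $m^{1/6-\varepsilon}$ for large $m$. The main step is the bound $N_m\ge\frac{\sqrt3}{2\pi}m^2+m^{5/3-\varepsilon}$, which exceeds the hexagonal linear programming bound by a power of $m$.
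\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be the standard measure on $\mathbb S^2$ and $\mathcal P_m$ the space of polynomials on $\R^3$ of degree at most $m$. We denote by $\mathcal S_m$ the set of $u\in H^1(\mathbb S^2)$ with $\int u\,d\mu=0$ and $\int pe^{2u}d\mu=0$ for all $p\in\mathcal P_m$ of mean zero. A positive cubature formula of degree $m$ is a positive combination of point masses which agrees with $\mu$ on $\mathcal P_m$. Let $N_m$ be the least possible number of nodes.

Extending Aubin's theorem \cite{A} for $m=1$, Chang and Hang \cite{CH} proved that
\begin{equation}\label{CH}
\log\Big(\frac1{4\pi}\int_{\mathbb S^2}e^{2u}d\mu\Big)\le\Big(\frac1{4\pi N_m}+\varepsilon\Big)\|\nabla u\|_{L^2}^2+c(m,\varepsilon)
\end{equation}
for $u\in\mathcal S_m$, and that $\frac1{4\pi N_m}$ cannot be lowered. Hang \cite{H} obtained the counterpart in every dimension. Zhou and Zou \cite{ZZ} showed that $\varepsilon=0$ is allowed, so that
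\[
c_m=\sup_{u\in\mathcal S_m}\Big[\log\Big(\frac1{4\pi}\int_{\mathbb S^2}e^{2u}d\mu\Big)-\frac1{4\pi N_m}\|\nabla u\|_{L^2}^2\Big]
\]
is finite.

Chang and Hang asked for the best additive constant when $m\ge2$. The known cases suggest that it is zero. We have $c_0=0$ by Onofri \cite{O} and $c_1=0$ by Gui and Moradifam \cite{GM}. The latter result has been extended to Beckner's inequality in all dimensions \cite{GLWY}. On the circle the constant is zero for every $m$, by Widom's observation \cite{W} on Toeplitz determinants, and these inequalities were the model for (\ref{CH}). Positive constants were found in \cite{ZZ} for the energy $\|(-\Delta)^{n/4}u\|_{L^2}^2$ on $\mathbb S^n$, but only for $n\ge5$. We prove that the sharp inequalities on the circle have no such counterpart on $\mathbb S^2$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ we have $c_m\ge m^{1/6-\varepsilon}$ for all large $m$.
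\end{theorem}

The value of $N_m$ is unknown, and most of the work goes into bounding it from below.

\begin{theorem}\label{nodes}
For every $\varepsilon>0$ and all large $m$,
\[
N_m\ge\frac{\sqrt3}{2\pi}m^2+m^{5/3-\varepsilon}.
\]
\end{theorem}

In particular this bound holds for spherical $m$-designs. The classical lower bounds are $(\frac14+o(1))m^2$ \cite{DGS} and Yudin's $(0.272\ldots+o(1))m^2$ \cite{Y}; see \cite{CY} for recent progress. The link between $N_m$ and the Cohn-Elkies linear program \cite{CE} is discussed in \cite[Appendix E.5]{Hu}, following Gorbachev. The planar program was solved in \cite{OA}, and this accounts for the leading term $\frac{\sqrt3}{2\pi}=0.275\ldots$. The new part of Theorem \ref{nodes} is the second term.

The two theorems are related as follows. A density $e^{2u}$ with vanishing moments can be built from large hexagonal patches of bubbles, because a very small background absorbs the errors. A cubature formula has no background. We show that if it is nearly optimal, then its hexagonal patches are all aligned, which the topology of $\mathbb S^2$ forbids. So cubature needs more nodes than the inequality needs bubbles.

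Section \ref{s2} shows that nearly optimal formulas are locally hexagonal. In Section \ref{s3} we compare the orientations of different patches. The argument combines a count of degrees of freedom in the spirit of Landau \cite{L} with a finite rank version of the Holmgren-Kashiwara argument of analytic microlocal analysis (see \cite{S}). Theorem \ref{nodes} is proved in Section \ref{s4} and Theorem \ref{main} in Section \ref{s5}.

\section{Nearly optimal formulas are locally hexagonal}\label{s2}

From now on $m$ is large, $S$ is the sphere of radius $m$, and $\mu$ is its area measure. In the plane we write $\hat F(\xi)=\int Fe^{-i\xi\cdot x}dx$. Let $\Lambda^*$ be the hexagonal lattice whose minimal vectors have length $1$, and let $\Lambda=\{x:x\cdot\Lambda^*\subset2\pi\mathbb Z\}$. The covolume of $\Lambda$ is
\[
A=\frac{8\pi^2}{\sqrt3},\qquad\text{so that}\qquad\frac{\mu(S)}A=\frac{\sqrt3}{2\pi}m^2.
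\]
We use the following form of the sharpness of the planar Cohn-Elkies bound. Its proof is computer assisted. We need nothing about the function beyond this statement.

\begin{theorem}[{\cite[Theorem 1.1]{OA}}, rescaled]\label{cert}
There is a radial Schwartz function $h\ge0$ on $\R^2$ such that $f=\hat h$ satisfies $f(\xi)\le0$ for $|\xi|\ge1$, $h(0)=1$ and $f(0)=A$.
\end{theorem}

\subsection{The defect measure}
Poisson summation shows that $h=0$ on $\Lambda\setminus\{0\}$ and $f=0$ on $\Lambda^*\setminus\{0\}$. All these zeros are critical points, except for the six zeros of $f$ on the unit circle. Applying Poisson summation to $h_1=x\cdot\nabla h$, whose transform is $-2f-\xi\cdot\nabla f$, we get $f'(1)=-A/3$.

Fix $\eta_0>0$ so small that $|f|\ge c\,||\xi|-1|$ for $||\xi|-1|\le2\eta_0$. Let $\psi$ be a smooth radial function supported in this annulus and equal to $1$ for $||\xi|-1|\le\eta_0$. Put
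\[
\phi_1=(1-|\xi|^2)\psi,\qquad\phi_2=\hat h_1-\tfrac A3\psi .
\]
Both vanish on the unit circle. A nonnegative $C^2$ function $F$ satisfies $|F'|^2\le CF(F+\sup|F''|)$, with the supremum taken over a fixed neighborhood. Hence
\begin{equation}\label{glaeser}
h_1^2\le C(1+|x|)^{-3}h,\qquad\phi_1^2+\phi_2^2\le C|f|\quad\text{for }|\xi|\ge1 .
\end{equation}

Let $\nu=\sum\nu_i\delta_{x_i}$ be a positive formula of degree $m$ on $S$ with $N_m\le(m+1)^2$ nodes. Testing with the square of a localized polynomial gives the standard bound $\nu(B_1(x))\le C$. For a radial Schwartz function $\phi$, let $\phi(D)$ multiply spherical harmonics of degree $l$ by $\phi((l+\frac12)/m)$. By the Mehler-Dirichlet formula and Poisson summation, its kernel at geodesic distance $d$ is
\begin{equation}\label{kernel}
\check\phi(d)+O\big(m^{-1}(1+d)^{-3}\big).
\end{equation}
With $d_{ij}$ the distance between $x_i$ and $x_j$, we define
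\[
\sigma=\sum_i\Big((\nu_i-A)^2+\sum_{j\ne i}\nu_i\nu_jh(d_{ij})\Big)\delta_{x_i}+\sum_{k=1,2}|\phi_k(D)(\nu-\mu)|^2\,d\mu .
\]

\begin{lemma}\label{LP}
$\sigma(S)\le C\big(N_m-\frac{\sqrt3}{2\pi}m^2+Cm\big)$.
\end{lemma}

\begin{proof}
Let $\nu^{(l)}$ be the component of $\nu$ of degree $l$. It vanishes for $1\le l\le m$. Computing $\langle\nu,f(D)\nu\rangle$ in two ways, we get
\[
\sum\nu_i^2+\sum_{i\ne j}\nu_i\nu_jh(d_{ij})+\sum_{l>m}\big|f\big(\tfrac{l+1/2}m\big)\big|\,\|\nu^{(l)}\|_{L^2}^2=A\mu(S)+O(m).
\]
Now use $\sum(\nu_i-A)^2=\sum\nu_i^2-2A\mu(S)+A^2N_m$ and (\ref{glaeser}).
\end{proof}

\subsection{Passing to the plane}
Fix a small $\kappa>0$ and let $\eta=m^{-\kappa/2}$. Given a point of $S$, rotate it to $(0,0,m)$. Let $W$ be the convolution of the indicator of $B_{m/4}\subset\R^2$ with the Gaussian of variance $m/\eta$. Project the nodes of the upper hemisphere to the plane, and multiply their weights by $Wx_3/m$. We call the resulting planar measure $\nu$ again, and we project $\sigma$ as well. Then
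\begin{equation}\label{gap}
|\hat\nu-\hat W|\le e^{-m^{1-\kappa}}\ \text{ for }|\xi|\le1-\eta,\qquad|\hat W|\le e^{-m^{1-\kappa}}\ \text{ for }|\xi|\ge\eta,
\end{equation}
and $|W-1|\le e^{-m^{1-\kappa}}$ on $B_{m/8}$.

To see this, replace the indicator of the hemisphere by the indicator of $m/2\le x_3\le2m$ smoothed with the same Gaussian. Up to errors $O(e^{-c\eta m})$, the integrand defining $\hat\nu(\xi)$ is then $x_3$ times a superposition of plane waves in $\R^3$ with frequencies of length at most $1-\eta/2$. By its Chebyshev expansion, each such wave is within $Ce^{-c\eta^{3/2}m}$ of $\mathcal P_{m-1}$ on $S$. This gives (\ref{gap}).

We work in $B_{m^{1-\kappa}}$, where distances and weights have changed by factors $1+O(m^{-2\kappa})$. We call $x$ \emph{$\rho$-crystalline} if the nodes in $B_\rho(x)$ match the points of a congruent copy of $\Lambda$ one to one, with positions within $\rho^{-4}$ and with $|\nu_i-A|\le\rho^{-4}$. The direction of the minimal vectors of the dual lattice is the \emph{orientation} $\theta(x)\in\R/\frac\pi3\mathbb Z$.

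\begin{lemma}\label{crystal}
There is $C_0\ge3$ with the following property. If $\rho$ is large, $\rho^{C_0}\le m^{\kappa/2}$ and $\sigma(B_{\rho^{C_0}}(x))\le\rho^{-C_0}$, then $x$ is $\rho$-crystalline.
\end{lemma}

\begin{proof}
Let $x=0$ and $R=\rho^{C_1}$, where $C_1$ is large and $C_0$ is much larger. We write $\approx$ for equality up to $O(R^{-100})$ on a ball of radius comparable to $R^2$. The functions $\phi_k(D)(\nu-\mu)$ are uniformly Lipschitz, so the hypothesis and (\ref{kernel}) give $\phi_k(D)\nu\approx\phi_k(0)$ in the plane. We also have $\nu_i\approx A$ and, by (\ref{glaeser}), $h_1*\nu(x_i)\approx0$. Let $U=\psi(D)\nu$, a bounded real function. Since $h_1*\nu\approx-2A+\frac A3U$, we obtain
\begin{equation}\label{helm}
(\Delta+1)U\approx0,\qquad U(x_i)\approx6.
\end{equation}

\emph{Step 1. $U$ is close to a finite sum of plane waves.} The measure $\nu-U$ has no spectrum in $||\xi|-1|<\eta_0$. So for a fixed smooth multiplier $L$ supported in $|\zeta|\le\eta_0/2$, (\ref{gap}) and (\ref{helm}) give
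\begin{equation}\label{low}
L(D)U^2\approx L(D)(U\nu)\approx6L(0).
\end{equation}
Let $a$ be real, smooth and supported in a disk of radius $\eta_0/8$ centered on the unit circle, and let $V=a(D)U$. As in \cite{F}, we use that a pair of unit vectors $(\xi,\xi')$ is determined by $\zeta=\xi-\xi'\ne0$ up to the symmetry $(\xi,\xi')\mapsto(-\xi',-\xi)$. Thus the symmetrized bilinear symbol of $|V|^2$, restricted to such pairs, is a function $b(\zeta)$. It is supported in $|\zeta|\le\eta_0/4$ and satisfies $|\nabla^jb|\le C_j|\zeta|^{-j}$.

Cut off smoothly the frequencies $|\zeta|\le1/R$. The symbol of $|V|^2-b(D)U^2$ then has the form $(1-|\xi|^2)b_1+(1-|\xi'|^2)b_2$, where the derivatives of order $j$ of $b_1,b_2$ are $O(R^{j+1})$. By (\ref{helm}) and (\ref{low}), the part of $|V|^2$ with frequencies above $1/R$ is $O(R^{-50})$. Therefore $\nabla^j|V|^2=O(1/R)$ on $B_R$ for $1\le j\le4$.

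If $|V(0)|\ge R^{-1/100}$, write $V=|V|e^{i\varphi}$ on $B_{\sqrt R}$. The Helmholtz equation shows that $|\nabla\varphi|^2-1$ and $\Delta\varphi$ are $O(R^{-1/2})$ in $C^2$ and $C^1$ respectively. Bochner's identity gives $\nabla^2\varphi=O(R^{-1/4})$. So in either case $V=\lambda e^{i\xi\cdot x}+O(R^{-1/100})$ on $B_{R^{1/10}}$ with $|\xi|=1$.

Summing over a partition of unity, we obtain a bounded number of plane waves. By the pigeonhole principle there is $r\in[R^c,R^{1/100}]$ such that no two of their frequencies have distance in $[r^{-4},r^{-1/10}]$. After merging close frequencies,
\[
U=\sum_j\lambda_je_j+O(1/r)\ \text{ on }B_{r^2},\qquad e_j=e^{i\xi_j\cdot x},
\]
where the $\xi_j$ are $r^{-1/10}$-separated unit vectors.

\emph{Step 2. There are six waves.} Let $\chi\ge0$ be a Schwartz function with $\int\chi=1$, $\chi(0)>0$ and spectrum in $B_1$. Put $M(F)=r^{-2}\int\chi(x/r)F\,d\nu$. For $||\xi|-1|\le\eta_0/2$ we have
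\begin{equation}\label{M}
M(e^{-i\xi\cdot x})=\sum_j\lambda_j\hat\chi(r(\xi-\xi_j))+O(1/r).
\end{equation}
Hence $\sum|\lambda_j|^2=M(U)+O(1/r)=6+O(1/r)$. If $I$ is an arc of length $\frac\pi3-r^{-1/2}$, the $e_j$ with $\xi_j\in I$ are orthonormal for $M$ up to negligible errors, by (\ref{gap}). Therefore
\begin{equation}\label{bessel}
0\le M\Big(\Big|1-\sum_{\xi_j\in I}\lambda_je_j\Big|^2\Big)=1-\sum_{\xi_j\in I}|\lambda_j|^2+O(1/r).
\end{equation}
Outside a set of positions of measure $O(r^{-1/2})$, the arc $I$ and its rotations by multiples of $\frac\pi3$ contain all the $\xi_j$. For such $I$, the quantity (\ref{bessel}) must be $O(1/r)$.

Take $j$ with $|\lambda_j|\ge c$, and two such arcs which start just before and just after $\xi_j$. Subtracting, we find a frequency $\xi_{j'}$ at angle $\frac\pi3+O(r^{-1/2})$ from $\xi_j$ with
\[
M(|\lambda_je_j-\lambda_{j'}e_{j'}|^2)=O(1/r).
\]
So $|\lambda_{j'}|=|\lambda_j|+O(r^{-1/2})$ and $|M(e_j\bar e_{j'})|\ge1-O(1/r)$. The vector $\xi_{j'}-\xi_j$ has length $1+O(r^{-1/2})$, so (\ref{M}) gives an index $l$ with $|\lambda_l|\ge1-O(1/r)$. Starting again from $l$, we find six frequencies within $O(r^{-1/2})$ of a regular hexagon, with coefficients of modulus $1+O(r^{-1/2})$. The remaining coefficients are $O(r^{-1/4})$.

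Now $U(x_i)\approx6$ forces every node in $B_{\rho^2}$ to lie within $O(r^{-1/8}+\rho^2r^{-1/2})$ of one copy of $\Lambda$. Two nodes cannot share a lattice point, because $h(0)=1$. No lattice point in $B_\rho$ is vacant, because $\nu$ and $A$ times the counting measure of the lattice give nearly the same integral to a translate of $\chi(x/2)$. The lemma follows if $C_1$ is large.
\end{proof}

\section{Comparison of orientations}\label{s3}

Let $\beta>0$ be small compared with $\kappa$, and set
\[
t_0=m^{-\beta},\qquad\rho=t_0^{-20},\qquad K=\frac{t_0^{-3/4}}{\log^2m}.
\]
From here on crystalline means $\rho$-crystalline. We consider $t_0\le t\le Ct_0$ and $\rho^{C_0+1}\le R\le m^{1-2\kappa}$. Define $\Phi_t(\omega)$ to be $0$ for $|\omega|\le t$, $t^{1/4}$ for $t<|\omega|\le t^{3/4}$, and $1$ otherwise. Let
\begin{equation}\label{E}
E_{t,R}(x)=\min_\theta\avg_{y\in B_{10R}(x)}\Phi_t(\theta(y)-\theta)+\rho^{4C_0}R^{-2}\sigma(B_{20R}(x)),
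\end{equation}
where the integrand is $1$ if $y$ is not crystalline. Let $\theta_R(x)$ be a minimizer. The six unit vectors with this orientation are the \emph{directions} of $x$.

Let $\eo$ be a small absolute constant. In expressions $C\eo$ the constant $C$ is independent of $\eo$. Let $c_*$ be small in terms of $\eo$. For
\[
\gamma=t/\eo\qquad\text{or}\qquad\gamma=t^{3/4}/\eo,
\]
we call $x$ \emph{$\gamma$-good} if $E_{t,R}(x)\le c_*\gamma/\sqrt t$.

\subsection{A covering lemma}

\begin{lemma}\label{cover}
Let $k$ be a unit vector at angle $\omega\le\frac\pi6$ from the nearest minimal vector of $\Lambda^*$. For small $a,b$ with $b^2\le a\le b$, let
\[
P=\{|\xi\cdot k|\le a,\ |\xi\cdot k^\perp|\le b\},\qquad\Omega=\{p:|p-q|\le1\text{ for all }q\in P\cup(P+k)\}.
\]
The area $Z$ of the part of $\R^2/\Lambda^*$ not covered by $\Omega$ satisfies
\[
Z\le C\big(ab+b^2\omega+a\min(\omega,\sqrt a)\big).
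\]
If $a,\omega\le C\eo b$ and $b^2\le\eo a$, then $Z\le(1+C\eo)|P|$.
\end{lemma}

\begin{proof}
We first show that if no endpoint of a segment $[z-\frac k2,z+\frac k2]$ lies in $\Lambda^*$, then some lattice point is at distance less than $1$ from both endpoints. Write $z=\sum\beta_iv_i$ in a lattice triangle, where $v_0$ is alone on its side of the line $z+\R k^\perp$. Let $d=|v_0-z|\le1-\beta_0$. If $d\le\frac12$, take $v_0$. Otherwise use $\sum\beta_i|v_i-z|^2=1-\beta_0-d^2$ and $\sum\beta_i|k\cdot(v_i-z)|\le2\beta_0d$ to get
\[
\sum\beta_i\max_\pm|v_i-z\pm\tfrac k2|^2\le1-(d-\tfrac12)(d+\tfrac12-2\beta_0)<1 .
\]
By compactness, uncovered points are as close as we like to $\Lambda^*\cup(\Lambda^*+k)$ when $b$ is small.

Choose coordinates with $k=(\cos\frac\omega2,s)$, $s=\sin\frac\omega2$, and nearest minimal vector $k_0=(\cos\frac\omega2,-s)$. The uncovered set is symmetric under $p\mapsto k-k_0-p$. It thus suffices to consider small $p=(p_1,p_2)$ with $p_2\le s$, and to double the area. The conditions $p\notin\Omega$ and $p+k_0\notin\Omega$ give
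\begin{equation}\label{strip}
2|p_1|\cos\tfrac\omega2\le|p|^2-2sp_2+2a+Cb(|p|+\omega+b).
\end{equation}
If $0\le p_2\le s$, this yields $|p_1|+sp_2\le C(a+b\omega)$.

If $p_2<0$, it yields $|p_1|\le0.3|p_2|+Cb$. Let $k_1$ be $k_0$ rotated by $\frac\pi3$. The vectors $k_1$ and $k_1-k$ have lengths in $[\frac12,1]$ and make angles at most $\frac\pi4$ with the positive $p_2$ axis. So $p+k_1\notin\Omega$ forces $|p_2|\le Cb$, and then $|p_1|\le C(a+b\omega)$ by (\ref{strip}). Altogether
\[
Z\le C(a+b\omega)\big(b+\min(\omega,a/\omega)\big),
\]
which implies the first bound. Under the additional hypotheses the same conditions give $|p_1|\le(1+C\eo)a$ and $-(1+C\eo)b\le p_2\le C\eo b$. This proves the second bound.
\end{proof}

\subsection{Relations among the nodes}
Let $w$ be the convolution of the indicator of $|s|\le(\frac12+\eo)R$ with the normalized kernel $(\sin(\eo ts/j)/(\eo ts/j))^j$, where $j$ is an even integer near $\eo^2tR/10$. Then $w$ is entire and has spectrum in $[-\eo t,\eo t]$. Moreover $|w(z)-1|\le e^{-ctR}$ for $|\operatorname{Re}z|\le(1+\eo)R/2$, $|\operatorname{Im}z|\le cR$, and $|w(s)|\le e^{-ctR}$ for real $|s|\ge(1+3\eo)R/2$.

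Let $e,v$ be unit vectors making an angle $\varphi\in[\frac\pi7,\frac\pi2]$, and let $(s,y)$ be affine coordinates along $e$ and $v$. Let $X$ and $Y$ be the spaces of $R$-periodic trigonometric polynomials in $s$ and in $y$, with frequencies at most $\gamma$ and at most $t$ respectively. We give them the normalized $L^2$ norm. For $b\in X\otimes Y$ put $\tilde b=w(s)w(y)b$.

\begin{lemma}\label{relation}
Let $x$ be $\gamma$-good and let $k$ be one of its directions. Assume that $|v-k|\le\eo t/\gamma$ and that the origin of the coordinates is within $R$ of $x$. Then there is a subspace $\mathcal B\subset X\otimes Y$ of dimension at least $(1-C\eo)\dim(X\otimes Y)$ such that
\[
|(\tilde b\nu)^\wedge(\xi)|\le e^{-c_1tR}\|b\|\qquad\text{for }b\in\mathcal B,\quad\tfrac14\le|\xi-k|\le1-10\gamma .
\]
\end{lemma}

\begin{proof}
Let $P$ be the rectangle of Lemma \ref{cover} with half sides $(1+C\eo)t$ and $(1+C\eo)\gamma/\sin\varphi$. It contains the $\eo t$-neighborhood of the spectrum of every $\tilde b$. With $d=\dim(X\otimes Y)$,
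\[
\frac{|P|\,R^2\sin\varphi}{4\pi^2}\le(1+C\eo)d .
\]
Let $0\le\chi\le1$ equal $1$ on $\Omega$, be supported in its $t^2$-neighborhood, and be smooth at scale $t^2$. For $a,b\in X\otimes Y$ let $g=\tilde b-e^{ik\cdot x}\tilde a$. If $p\in\operatorname{supp}\chi$ and $q$ is in the spectrum of $g$, then $|p-q|\le1-\eta$. Since $|k|=1$, the triangle inequality also gives $|p-q|\ge\eta$. Hence by (\ref{gap}), $(g\nu)^\wedge$ is exponentially small on $\operatorname{supp}\chi$.

Cover the parallelogram $|s|,|y|\le(1+3\eo)R/2$ by a grid of squares of side $\rho/10$. Outside these squares $g$ is exponentially small. So the vector $z=(\nu_ig(x_i))$, indexed by the nodes in the squares, satisfies
\begin{equation}\label{Gz}
\langle Gz,z\rangle\le e^{-ctR}(\|a\|^2+\|b\|^2),\qquad G_{ij}=\frac2{\sqrt3}\int\chi(p)e^{ip\cdot(x_i-x_j)}dp .
\end{equation}

We count the small eigenvalues of $G$. A square contains at most $C\rho^2+C\sigma(\text{square})$ nodes. By Lemma \ref{crystal} and the last term of (\ref{E}), the squares without a crystalline point contain at most $CR^2/\rho$ nodes in all. We discard these nodes. In every other square choose a crystalline point at which $\Phi_t(\theta(\cdot)-\theta_R(x))$ is least, and replace the nodes by the matching lattice points. Also delete the entries of $G$ between different squares. As $|G_{ij}|\le Ct^{-4}(1+|x_i-x_j|)^{-2}$, the resulting change has squared Hilbert-Schmidt norm at most $Ct^{-8}R^2/\rho=o(d)$.

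Each remaining block $G'$ is a compression of a convolution operator on a lattice. Its symbol is the periodization of $\chi$ over the dual lattice, which is at least $1$ outside a set of area $Z$. Jensen's inequality for traces gives
\[
\operatorname{tr}(1-G')_+\le(1+o(1))\frac{|\text{square}|\,Z}{4\pi^2}.
\]
For both values of $\gamma$, Lemma \ref{cover} gives $Z\le(1+C\eo)|P|+C(\eo)t^{3/2}\Phi_t(\omega)$. The last term contributes at most $C(\eo)t^{3/2}R^2E_{t,R}(x)\le\eo d$ to the sum over the squares. By the Hoffman-Wielandt inequality, the restriction of $G$ to the retained nodes has at most $(1+C\eo)d$ eigenvalues below $\eo$.

Require that $z$ vanish at the discarded nodes and be orthogonal to the corresponding eigenvectors. This leaves a space of pairs $(a,b)$ of dimension at least $(1-C\eo)d$. On it, by (\ref{Gz}),
\[
\int|g|\,d\nu\le e^{-ctR}(\|a\|+\|b\|).
\]
By (\ref{gap}) we have $\int|\tilde a|^2d\nu\ge c\|a\|^2$, so $\|a\|\le m^C\|b\|$ on this space. Let $\mathcal B$ be its projection to the second factor. Up to an exponentially small error $(\tilde b\nu)^\wedge(\xi)$ equals $(\tilde a\nu)^\wedge(\xi-k)$, and the latter is exponentially small by (\ref{gap}).
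\end{proof}

\subsection{Propagation along rays}

\begin{proposition}\label{ray}
There is $C_2$ with the following property. Let $x$ be $\gamma$-good and let $e$ be one of its directions. In the rectangle
\[
\{x+se+s'e^\perp:|s|\le KR,\ |s'|\le R\},
\]
the $\gamma$-good points $x'$ with $|\theta_R(x')-\theta_R(x)|>C_2\gamma$ form a fraction $o(1)$ as $m\to\infty$, uniformly in $x$ and $R$.
\end{proposition}

\begin{proof}
Suppose the fraction is at least a fixed $\varepsilon_1>0$. Each such $x'$ has a direction $k$ whose angle with $e$ lies in $[\frac\pi6,\frac\pi3-C_2\gamma]$. Choose a unit vector $v$ such that $|k-v|\le\eo t/\gamma$ for a proportion $ct/\gamma$ of these points. We call the latter seeds. Use coordinates $(s,y)$ along $e,v$ centered at $x$, and let $n=\dim Y$.

To a pair $(\alpha,\zeta)$ associate the frequency $\xi$ with
\[
\xi\cdot e=1-C_3t^2+\alpha,\qquad\xi\cdot v=e\cdot v+\zeta,
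\]
and put $M_F(\alpha,\zeta)=(F\,w(y)\nu)^\wedge(\xi)$. If $C_3$ is large, then (\ref{gap}) gives
\begin{equation}\label{onesided}
|M_p(\alpha,\zeta)|\le e^{-R}\|p\|\qquad\text{for }p\in Y,\quad-14\gamma\le\alpha\le t^2,\quad|\zeta|\le4t .
\end{equation}
Choose smooth cutoffs as follows. The function $\vartheta$ equals $1$ on $[-6\gamma,6\gamma]$ and is supported in $[-12\gamma,12\gamma]$. The function $\vartheta_+$ vanishes for $\alpha\le0$ and equals $\vartheta$ for $\alpha\ge t^2$. The function $\Pi$ equals $1$ on $[-3t,3t]$ and is supported in $[-4t,4t]$. Define an operator from $Y$ to $L^2(-\frac R2,\frac R2)$, with normalized measure, by
\[
T(z)p(y)=\iint\vartheta_+(\alpha)\Pi(\zeta)e^{i(\alpha z+\zeta y)}M_p(\alpha,\zeta)\,d\alpha\,d\zeta .
\]
It is holomorphic in $z$, and its norm is at most $m^C$ for $\operatorname{Im}z\ge0$.

\emph{Step 1. $T$ has large rank near $x$.} Since $x$ is good, there is $|s_1|\le R$ such that, for all $y\in(-\frac R2,\frac R2)$ outside a fraction $C\eo$, the point $(s_1,y)$ is crystalline with orientation within $t$ of $e$. Let $z_1=s_1+it^{-2}$. The kernel of $T(z_1)$ decays rapidly beyond the scale $t^{-2}\ll\rho$. So at such $y$ we may replace $\nu$ by the matching lattice and apply Poisson summation.

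Only the dual vector nearest to $e$ contributes. For it $t^2\le\alpha\le C_3t^2$ and $|\zeta|\le t$. For each exponential $p$ in the basis of $Y$ we get
\[
T(z_1)p(y)=q(y)p(y)+O(t),
\]
where $|q(y)|\ge c$ and $q$ does not depend on $p$. The error has squared Hilbert-Schmidt norm $O(t^2n)$. Restriction to the set of these $y$ is a contraction on $Y$ with squared Hilbert-Schmidt norm at least $(1-C\eo)n$. Hence $T(z_1)$ has at least $3n/4$ singular values larger than a constant.

\emph{Step 2. $T$ has small rank near a seed.} Let $x'$ be a seed and $s_0=(x'-x)\cdot e$. Apply Lemma \ref{relation} with origin $(s_0,0)$. Put $\ell=c_2tR/\gamma$, where $c_2\le c_1/20$ is small. For $b\in\mathcal B$ write
\[
B(s,y)=w(s-s_0)b(s,y)=\int_{|\tau|\le2\gamma}e^{i\tau s}B_\tau(y)\,d\tau,\qquad B_\tau\in Y.
\]
If $C_2$ is large, the lemma gives $|M_B|\le e^{-c_1tR}\|b\|$ on the support of $\vartheta\Pi$. On the other hand,
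\[
\int\vartheta(\alpha)e^{i\alpha z}M_B(\alpha,\zeta)\,d\alpha=\int e^{i\tau z}\int\vartheta(\alpha+\tau)e^{i\alpha z}M_{B_\tau}(\alpha,\zeta)\,d\alpha\,d\tau .
\]
The difference $\vartheta(\alpha+\tau)-\vartheta_+(\alpha)$ is supported in $[-14\gamma,t^2]\cup[4\gamma,14\gamma]$. On the first interval we use (\ref{onesided}), and on the second the decay of $e^{i\alpha z}$. For $\operatorname{Im}z=\ell$ we obtain
\begin{equation}\label{null}
\|T(z)B(z,\cdot)\|\le m^C\big(e^{12\gamma\ell-c_1tR}+e^{16\gamma\ell-R}+e^{-2\gamma\ell}\big)\|b\|\le m^Ce^{-2\gamma\ell}\|b\|.
\end{equation}

Let $b_j$ be an orthonormal basis of $\{b(\cdot+i\ell,\cdot):b\in\mathcal B\}$. The operators
\[
(\dim X)^{-1}\sum_jb_j(s,\cdot)\,b_j(s,\cdot)^*
\]
on $Y$ lie between $0$ and the identity, and their mean trace is at least $(1-C\eo)n$. So for at least half of the $s$ with $|s-s_0|\le R/2$, they have at least $3n/4$ eigenvalues above $\frac12$. Every $p$ in the span of the corresponding eigenvectors equals $b(s+i\ell,\cdot)$ for some $b\in\mathcal B$ with $\|b\|\le m^Ce^{\gamma\ell}\|p\|$. By (\ref{null}), $T(s+i\ell)$ has at most $n/4$ singular values above $m^Ce^{-\gamma\ell}$. As the seed varies, this holds on a set of $s$ of measure at least $c\varepsilon_1(t/\gamma)KR$.

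\emph{Step 3.} The function
\[
\Psi(z)=Cn\log m-\log\big\|\textstyle\bigwedge^{\lfloor n/2\rfloor}T(z)\big\|
\]
is nonnegative and superharmonic in the upper half plane. Any such function satisfies
\[
\int_{|s-s_1|\le D}\Psi(s+i\ell)\,ds\le C\frac{D^2}{\tau}\Psi(s_1+i\tau)\qquad\text{for }0<\ell,\tau\le D .
\]
Indeed, by the Riesz representation it suffices to check this for the Green function with pole $\omega$, where we may take $s_1=0$. If $|\omega|\le3D$, the left side is at most $C\operatorname{Im}\omega$ and $\Psi(i\tau)\ge c\tau\operatorname{Im}\omega/D^2$. If $|\omega|>3D$, then $\Psi(z)$ is comparable to $\operatorname{Im}z\operatorname{Im}\omega/|\omega|^2$ at all the points involved.

Take $D=3KR$ and $\tau=t^{-2}$. Step 1 gives $\Psi(z_1)\le Cn\log m$. Step 2 gives $\Psi(s+i\ell)\ge cntR$ on the set found there. Therefore
\[
Cn\log m\ge\frac{c\varepsilon_1n}{\gamma K}\ge c\varepsilon_1n\log^2m,
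\]
a contradiction.
\end{proof}

\section{A lower bound for $N_m$}\label{s4}

\begin{lemma}\label{step}
Let $R'=KR/200\le m^{1-2\kappa}$ and $t'=C_4t$, with $C_4$ large. Then
\[
E_{t',R'}(x)\le t_0^{-1/4}(\log m)^C\avg_{B_{10KR}(x)}E_{t,R}.
\]
\end{lemma}

\begin{proof}
Denote the average on the right by $\overline E$. Let $\mathcal M$ be the maximal operator over centered rectangles of size $2R\times2KR$ in all directions. By C\'ordoba's theorem \cite{C}, its norm on $L^2(\R^2)$ is at most $(\log K)^C$. Fix a small constant $\varepsilon_1$. Let $\mathcal G_0$ be the set of $\gamma$-good points, and let
\[
\mathcal G_{i+1}=\{x'\in\mathcal G_i:\mathcal M\mathbf 1_{\mathcal G_i^c}(x')\le\varepsilon_1\}.
\]
The fraction of $B_{20R'}(x)$ outside $\mathcal G_2$ is at most
\begin{equation}\label{exc}
(\log m)^C\frac{\sqrt t}\gamma\,\overline E .
\end{equation}

Let $x'\in\mathcal G_2$, and let $e_1,e_2$ be two adjacent directions of $x'$. By Proposition \ref{ray}, all but a fraction $2\varepsilon_1$ of the points $x''$ in the rectangle along $e_1$ lie in $\mathcal G_1$ and satisfy $|\theta_R(x'')-\theta_R(x')|\le C_2\gamma$. Apply the proposition at each such $x''$, in its direction nearest to $e_2$. Since $\gamma K\to0$, that rectangle contains the rectangle of half the size in direction $e_2$. By Fubini's theorem, $|\theta_R-\theta_R(x')|\le2C_2\gamma$ on all but a fraction $C\varepsilon_1$ of $B_{KR/4}(x')$. Any two such disks with centers in $B_{20R'}(x)$ overlap in a fixed proportion. So $\theta_R$ oscillates by at most $4C_2\gamma$ on $\mathcal G_2\cap B_{20R'}(x)$.

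Let $\mathcal G\subset\mathcal G'$ be the sets $\mathcal G_2\cap B_{20R'}(x)$ for $\gamma=t/\eo$ and for $\gamma=t^{3/4}/\eo$. Let $\theta$ be a value of $\theta_R$ on $\mathcal G$. If $\mathcal G$ is empty use $\mathcal G'$, and if both are empty choose $\theta$ arbitrarily. For $C_4$ large, the average of $\Phi_{t'}(\theta(\cdot)-\theta)$ over $B_{10R}(x')$ is at most
\[
CE_{t,R}(x')\ \text{ if }x'\in\mathcal G,\qquad CE_{t,R}(x')+Ct^{1/4}\ \text{ if }x'\in\mathcal G',\qquad1\ \text{ otherwise.}
\]
Average over $x'\in B_{20R'}(x)$ and use (\ref{exc}). The first term of $E_{t',R'}(x)$ is at most
\[
C\overline E+(\log m)^C\big(t^{1/4}t^{-1/2}+t^{-1/4}\big)\overline E .
\]
The second term is at most $C\overline E$ by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodes}]
Let $R_0=\rho^{C_0+1}$, $R_j=(K/200)^jR_0$ and $t_j=C_4^jt_0$. Let $J$ be the largest index with $R_J\le m^{1-2\kappa}$. It is bounded in terms of $\beta$.

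Lemma \ref{crystal}, applied with radius $11R_0$, gives $E_{t_0,R_0}(x)\le\rho^C\sigma(B_{\rho^C}(x))$ with an absolute constant $C$. Apply Lemma \ref{step} $J$ times, and note that $t_0^{-J/4}\le R_J^{1/3}(\log m)^C$. If $\beta$ is small in terms of $\kappa$, we get
\[
E_{t_J,R_J}(0)\le m^\kappa R_J^{-5/3}\sigma(S)\le m^{6\kappa-5/3}\sigma(S).
\]
This holds in the planar picture centered at any point of $S$.

Suppose that $\sigma(S)\le m^{5/3-7\kappa}$ for arbitrarily large $m$. Then each $x\in S$ carries a tangent direction $\Theta(x)$, defined modulo $\frac\pi3$, such that all but a fraction $o(1)$ of $B_{10R_J}(x)$ is crystalline with orientation $\Theta(x)+o(1)$. If two points are within distance $R_J$, their balls share such crystalline points. So their directions agree up to $o(1)$ after parallel transport.

A direction modulo $\frac\pi3$ is a unit vector in the sixth tensor power of the complex line bundle $TS$. Averaging with a partition of unity at scale $R_J$ gives a continuous section of this bundle without zeros. This is impossible, because its Euler number is $12$.

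Hence $\sigma(S)>m^{5/3-7\kappa}$ for large $m$. Since $\kappa$ is arbitrary, the theorem follows from Lemma \ref{LP}.
\end{proof}

\section{The additive constant}\label{s5}

\begin{proposition}\label{test}
Let $0<a<\frac25$, $\delta=m^{-a}$ and $N=(1+4\delta)\frac{\sqrt3}{2\pi}m^2$. For large $m$ there is a smooth $u\in\mathcal S_m$ with
\[
\log\Big(\frac1{4\pi}\int_{\mathbb S^2}e^{2u}d\mu\Big)-\frac1{4\pi N}\|\nabla u\|_{L^2}^2\ge c\,\frac{m^{1-5a/2}}{\log m}.
\]
\end{proposition}

\begin{proof}
We construct a density on $S$. Let $R=c_3\sqrt\delta\,m$ and $L=\lfloor c_4\delta R/\log m\rfloor$, with $c_3,c_4$ small.

\emph{Step 1. One patch.} Let $\Lambda_\delta=(1+\delta)^{-1}\Lambda$. Its nonzero dual vectors have length at least $1+\delta$. Let $q$ be a smooth $\Lambda_\delta$-periodic function which equals the squared distance to $\Lambda_\delta$ near $\Lambda_\delta$ and is positive elsewhere. Put $B_0=1$ and
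\[
B_j=b_je^{-j}(e^{-j}+q)^{-2}\qquad\text{for }1\le j\le L,
\]
where $b_j$ is chosen so that $B_j$ has mean one. The $b_j$ are bounded above and below, and the Fourier coefficients of $B_j$ have $\ell^1$ norm at most $Ce^{Cj}$.

Let $\delta'=\delta/(10\log_2m)$. Let $\omega$ be the probability density on $\R^2$ proportional to
\[
\prod_{i=1,2}\ \prod_{1\le s\le\log_2m}\Big(\frac{\sin(2^{-s}\delta'x_i)}{2^{-s}\delta'x_i}\Big)^{2^s}.
\]
It is entire, and $|\omega(x+iy)|\le C\delta'^2e^{\delta|y|/4-c\delta'|x|}$ for $|x|\le m$. Let $j(x)=\lfloor L(1-|x|/R)\rfloor_+$, and let $\varphi_i$ be the convolution of $\omega$ with the indicator of $\{j(x)=i\}$. Then $\sum\varphi_i=1$. Given any $C_5$, a small $c_4$ ensures that
\begin{align}
\varphi_i(x)+|\nabla\varphi_i(x)|&\le Ce^{-C_5|i-j(x)|},\label{t1}\\
|\varphi_i(x+iy)|&\le Ce^{\delta|y|/4-C_5L}\qquad\text{for }i\ge1,\ 2R\le|x|\le5R.\label{t2}
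\end{align}
Let $F=\sum\varphi_iB_i$. Cut off $F-1$ smoothly between the radii $2R$ and $3R$, and lift $F$ to $S$ by orthogonal projection.

\emph{Step 2. Energy.} Consider a Voronoi cell of $\Lambda_\delta$. Let $j$ be the value of $j(x)$ at its center and $r$ the distance to the center. By (\ref{t1}), $\log F=\log B_j+O(1)$ on the cell, and
\[
|\nabla\log F-\nabla\log B_j|\le C+\frac{Cre^{-j}}{(e^{-j}+r^2)^2}.
\]
Consequently
\[
\frac1{16\pi}\int_{\rm cell}|\nabla\log F|^2=j+O(1),\qquad\int_{\rm cell}\log F=-\frac{Aj}{(1+\delta)^2}+O(1).
\]
Lifting to $S$ changes the main terms by factors $1+O(c_3^2\delta)$. Since $N/\mu(S)=(1+4\delta)/A$, the cell contributes at most $-\delta j+C$ to
\[
I(F)=\frac1{16\pi}\int_S|\nabla\log F|^2d\mu+\frac N{\mu(S)}\int_S\log F\,d\mu .
\]
So the patch contributes at most $(-c\delta L+C)R^2$.

\emph{Step 3. Moments.} Let $p\in\mathcal P_m$ with $|p|\le1$ on $S$. A point of the complexified sphere with imaginary part $b$ lies on a complexified great circle, at imaginary angle at most $|b|/m$. So Bernstein's inequality gives $|p|\le e^{|b|}$ there. In planar coordinates this implies
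\[
|p(x+iy)|\le e^{(1+\delta/4)|y|}\qquad\text{for }|x|\le5R,\ |y|\le R .
\]
Expand $F-1=\sum_{i\ge1}\varphi_i(B_i-1)$ in Fourier series. By (\ref{t2}), we may integrate the term $\varphi_ie^{ik\cdot x}p$ over the square of side $6R$ aligned with $k$, without the cutoff. Shift the contour by $iRk/|k|$. Since $|k|\ge1+\delta$, the integrand is $O(e^{-\delta R/2})$ on the shifted square. It is $O(e^{-C_5L})$ on the lateral faces, by (\ref{t2}). For $C_5$ large we conclude that
\[
\Big|\int_S(F-1)p\,d\mu\Big|\le e^{-3L}.
\]

\emph{Step 4.} Place $c(m/R)^2$ disjoint copies of the patch on $S$, and let $F=1$ elsewhere. The orthogonal projection of $F-1$ onto $\mathcal P_m$ has $C^1$ norm at most $e^{-2L}$, whereas $F\ge ce^{-L}$. Subtracting this projection from $F$ changes $I(F)$ by $o(1)$. It produces a positive density of mean one whose moments of order at most $m$ vanish.

Let $u$ be $\frac12\log F$ minus its mean, regarded as a function on $\mathbb S^2$. Then $u\in\mathcal S_m$, and the quantity in the proposition equals
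\[
-I(F)/N\ge c\delta L-C .
\]
Finally, $\delta L$ is comparable to $m^{1-5a/2}/\log m$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\frac13<a<\frac25$. By Theorem \ref{nodes}, $N_m$ exceeds the number $N$ of Proposition \ref{test} for large $m$. Hence $c_m\ge c\,m^{1-5a/2}/\log m$. Since $a$ can be arbitrarily close to $\frac13$, the theorem follows.
\end{proof}

\section{Further discussions}

Let $a_m$ be the infimum of the coefficients of $\|\nabla u\|_{L^2}^2$ for which the inequality holds on $\mathcal S_m$ with additive constant zero. Proposition \ref{test} and Theorem \ref{nodes} give, for large $m$,
\[
a_m\ge\frac{1-m^{-2/5+\varepsilon}}{2\sqrt3\,m^2},\qquad a_m\ge\frac{1+m^{-1/3-\varepsilon}}{4\pi N_m}.
\]
So on $\mathbb S^2$, unlike on the circle, the coefficient given by concentration compactness and the coefficient of the inequality with zero additive constant are different.

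We have not estimated the first $m$ with $c_m>0$, and the argument says nothing about small $m$. We do not claim that the exponents $\frac16$ and $\frac53$ are optimal. In particular, it does not decide whether $\liminf N_m/m^2>\frac{\sqrt3}{2\pi}$.

\end{document}
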